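# A short proof of Saji's criteria for cuspidal $S_k$ singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Saji's criterion for the cuspidal $S_k^\pm$ singularities of frontal surfaces, including necessity and the sign rule. We write the given germ as $F(u,v^2,v^3h(u,v^2))$, with $F$ a diffeomorphism, and express the two quantities in the criterion by exact formulas in $h$. Both implications follow from these formulas and one explicit rescaling. The same method proves Saji's criterion for the Chen–Matumoto–Mond singularities $S_1^\pm$.

## 1. Introduction

All maps are $C^\infty$ germs at $0$. We write $f\sim g$ for $\mathcal A$-equivalence, that is, equality up to diffeomorphisms of source and target. The symbol $O_n$ denotes a smooth germ whose derivatives of order less than $n$ vanish at $0$.

### The theorems

A germ $f:(\mathbb R^2,0)\to(\mathbb R^3,0)$ is a *frontal* if some nowhere-zero smooth field $\nu$ along $f$ is orthogonal to the image of $df$. Fix such a $\nu$. The singular set $S(f)$ is the zero set of $\lambda=\det(\partial_1f,\partial_2f,\nu)$.

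A singular point $0$ is *non-degenerate* if $d\lambda_0\ne0$. In that case $S(f)$ is a regular curve $\gamma(t)$ with $\gamma(0)=0$. Also $df$ has rank one along $\gamma$, since $df_0=0$ would give $\lambda=O_2$. Let $\eta(t)$ be a smooth field spanning $\ker df_{\gamma(t)}$, and put
$$\hat\gamma=f\circ\gamma,\qquad \psi(t)=\det\bigl(\hat\gamma'(t),\ \nu(\gamma(t)),\ d\nu_{\gamma(t)}(\eta(t))\bigr).$$

For a curve $c:(\mathbb R,0)\to(\mathbb R^2,0)$ write $\hat c=f\circ c$. Call $c$ *admissible* if
$$\hat c'(0)=0,\qquad \hat c''(0)\neq0,\qquad \hat c'''(0)=\ell\,\hat c''(0)\ \text{ for some }\ell\in\mathbb R .$$
The first condition says that $c'(0)$ is parallel to $\eta(0)$. For such a curve put
$$a=\det\bigl(\hat\gamma',\ \hat c'',\ 3\hat c^{(5)}-10\ell\,\hat c^{(4)}\bigr)(0).$$

The main theorem of [8] is the following.

**Theorem A** (Saji [8, Theorem 3.2]). *Let $k\ge2$ and $\varepsilon=\pm1$. A frontal $f$ is $\mathcal A$-equivalent to the cuspidal $S_{k-1}^{\varepsilon}$ singularity $(u,v^2,v^3(u^k+\varepsilon v^2))$ if and only if the following hold.*

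- **(a)** *$0$ is a non-degenerate singular point, and $\eta(0)$ is transverse to $S(f)$.*
- **(b)** *Some admissible curve $c$ has $a\ne0$.*
- **(c)** *$\psi(0)=\dots=\psi^{(k-1)}(0)=0$ and $b:=\psi^{(k)}(0)\neq0$.*
- **(d)** *If $k$ is even, then $\operatorname{sgn}(ab)=\varepsilon$, where $\eta(0)$ is chosen to point in the direction of $c'(0)$.*

We also prove the other criterion of that paper. Suppose that $\operatorname{rank}df_0=1$. An *adapted pair* is a pair $\xi,\eta$ of linearly independent vector fields on $(\mathbb R^2,0)$ with $df_0(\eta(0))=0$. Fix one, and put $\varphi=\det(\xi f,\eta f,\eta\eta f)$.

**Theorem B** (Saji [8, Theorem 2.2]). *Let $f:(\mathbb R^2,0)\to(\mathbb R^3,0)$ have rank one at $0$.*

1. *$f\sim(u,v^2,v(u^2-v^2))$ if and only if $d\varphi_0=0$ and $\det\operatorname{Hess}\varphi(0)>0$.*
2. *$f\sim(u,v^2,v(u^2+v^2))$ if and only if $d\varphi_0=0$, $\det\operatorname{Hess}\varphi(0)<0$, and $\xi f(0),\eta\eta f(0)$ are linearly independent.*

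### Previous work

The simplest proofs of these two theorems that I know of are those in [8]. The proof of Theorem A there already incorporates a simplification due to Nishimura. Both proofs first show that the conditions are independent of each choice involved, and then normalize $f$ by successive coordinate changes.

The fold form $(u,v^2,v\,p(u,v^2))$, used in [8] and here, comes from Mond's classification [5]. Its frontal version is studied by Muñoz-Cabello, Nuño-Ballesteros and Oset Sinha [6]. The function $\psi$ is due to Fujimori, Saji, Umehara and Yamada [1], building on [3]. The vector $3\hat c^{(5)}-10\ell\hat c^{(4)}$ occurs in the criterion for $(2,5)$-cusps in Porteous [7, Theorem 1.23].

Later criteria for related singularities also verify invariance as a separate step. See Honda–Koiso–Saji [2] for $(2,5)$-cuspidal edges, Saji–Shimada [9] for $S_2$, $B_2$ and $H_2$, and Matsumoto–Sano–Yanagida [4] for curves.

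### What is new

The contribution is the proof, which is simpler in three ways.

1. **There is no separate invariance argument.** We compute $\psi$, $a$ and $\varphi$ once, for the original germ and arbitrary auxiliary choices. This gives necessity, sufficiency and the sign together. Lemmas 2.4, 2.5 and 3.3 of [8] are not needed.
2. **The $(2,5)$-cusp criterion is not used.** In place of [8, Lemma 3.1] we observe that $3\hat c^{(5)}-10\ell\hat c^{(4)}$ obeys the *first-order* chain rule (Lemma 3).
3. **One explicit rescaling finishes both theorems.** Saji rescales the folding variable $v$, and must then invert this change and prove a parity property of the inverse ([8, Lemma 2.7], and again in the proof of Theorem 3.2). We leave $v$ fixed, so this step disappears (Lemma 2).

The proof also gives two small additions to Theorem A. The requirement in [8] that $(\gamma',\eta)(0)$ be positively oriented is unnecessary, so we have omitted it from (d). Moreover, (b) and (d) can be tested on *any* admissible curve with $c'(0)\ne0$.

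Apart from calculus we use two classical facts, both of which are also used in [8]. Their short proofs are recalled in the appendix.

- **(M)** *Morse lemma with a parameter.* If a function $g(u,s)$ has $g_s(0)=0$ and $g_{ss}(0)>0$, then $g=r(u)+v^2$ in suitable coordinates $(u,v)$.
- **(W)** *Whitney's lemma* [10]. Every smooth function $g(u,v)$ can be written as $q(u,v^2)+v\,p(u,v^2)$ with $p,q$ smooth.

## 2. Presentations

An *$m$-presentation* of $f$ is an equality
$$f=F\bigl(u,\ v^2,\ v^m h(u,v^2)\bigr),$$
where $(u,v)$ are source coordinates centred at $0$, $F(x,y,z)$ is a diffeomorphism of $(\mathbb R^3,0)$, and $h(x,y)$ is smooth. We use only $m=1$ and $m=3$. Derivatives of $F$ are evaluated at $(u,v^2,v^mh)$, and we put $J=\det dF\neq0$.

**Lemma 1.** *Suppose that $\operatorname{rank}df_0=1$ and that $\xi f(0),\eta\eta f(0)$ are independent for some adapted pair. Then $f$ has a $1$-presentation $F(u,v^2,v\,p(u,v^2))$ with $p(0)=0$.*

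*Proof.* After a linear change of the target, which we absorb into $F$, we have $\xi f(0)=(1,0,0)$ and $\eta\eta f(0)=(0,1,0)$. Then the components $f_2,f_3$ are critical at $0$. Complete $u=f_1$ to coordinates $(u,s)$. Since $\eta(0)$ is a multiple of $\partial_s$, we have $(f_2)_{ss}(0)>0$. By (M) and then (W),
$$f_2=r(u)+v^2,\qquad f_3=q(u,v^2)+v\,p(u,v^2),$$
and $p(0)=(f_3)_v(0)=0$. Take $F=(x,\ y+r(x),\ z+q(x,y))$. ∎

**Lemma 2.** *Suppose that $f$ has an $m$-presentation in which, for some $k\geq 1$,*
$$h(x,0)=\alpha x^k+O_{k+1},\qquad h_y(0)=\beta,\qquad \alpha\beta\ne0. \tag{$*_k$}$$
*Then $f\sim(u,v^2,v^m(u^k+\delta v^2))$, where $\delta=\operatorname{sgn}(\alpha\beta)$.*

*Proof.* Write $h=x^kA(x)+yB(x,y)$, so that $A(0)=\alpha$ and $B(0)=\beta$. Put $X(x,y)=x\,(\delta A/B)^{1/k}$. Then
$$h=\delta B\cdot(X^k+\delta y).$$
Since $X_x(0)\neq0$, the functions $U=X(u,v^2)$ and $v$ are source coordinates, and $(x,y,z)\mapsto(X,y,\delta z/B)$ is a diffeomorphism. It sends $(u,v^2,v^mh)$ to $(U,v^2,v^m(U^k+\delta v^2))$. ∎

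## 3. Proof of Theorem A

Given an admissible curve $c$ with constant $\ell$, define
$$Lg=3g^{(5)}(0)-10\ell\,g^{(4)}(0)$$
for any scalar or vector function $g(t)$.

**Lemma 3.** *For every smooth $\Phi:(\mathbb R^3,0)\to(\mathbb R^3,0)$,*
$$(\Phi\circ\hat c)''(0)=d\Phi_0(\hat c''(0)),\qquad L(\Phi\circ\hat c)=d\Phi_0(L\hat c).$$

*Proof.* We have $\hat c=\tfrac12\theta\,\hat c''(0)+O_4$, where $\theta=t^2+\ell t^3/3$. Taylor's formula for $\Phi$ therefore gives
$$\Phi\circ\hat c=d\Phi_0(\hat c)+\theta^2W+O_6$$
for a constant vector $W$. Since $\theta^2=t^4+\tfrac23\ell t^5+O_6$, we have $(\theta^2)''(0)=0$ and $L(\theta^2)=240\ell-240\ell=0$. ∎

**Proposition 4.** *Let the frontal $f$ have a $3$-presentation.*

**(i)** *Condition (a) holds. Any choice of $\gamma,\eta$ has the form $\gamma(t)=(\rho(t),0)$, $\eta(t)=e(t)\partial_v$ with $\rho'e\neq0$, and*
$$\psi(t)=P(t)\,J(\gamma(t))\,\rho'(t)\,e(t)\;h(\rho(t),0) \tag{1}$$
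*for a smooth function $P>0$.*

**(ii)** *Suppose that $h(0)=h_x(0)=0$. Then $t\mapsto(0,t)$ is admissible. Every admissible curve has $c'(0)=\sigma\partial_v$ for some $\sigma\in\mathbb R$, and*
$$a=720\,J(0)\,\rho'(0)\,\sigma^7\;h_y(0). \tag{2}$$

*Proof.* (i) We have $f_v=vT$, where $T=dF(0,\,2,\,3vh+2v^3h_y)$. The $v$-derivative of $(u,v^2,v^3h)$ vanishes on $v=0$, and hence so does that of $dF$. Thus, on $v=0$,
$$f_u=F_x,\qquad f_{uv}=0,\qquad T=2F_y,\qquad T_v=3h(u,0)F_z .$$
In particular $f_u\times T\ne0$ near $0$.

The field $\nu$ is orthogonal to $f_u$ and $T$ where $v\neq0$, and so everywhere by continuity. Hence $\nu=\mu\,f_u\times T$ with $\mu$ smooth and nowhere zero. In the coordinates $(u,v)$ we get $\lambda=\mu|f_u\times T|^2\,v$, and changing coordinates only multiplies $\lambda$ by a nowhere-zero function. This proves (a) and the form of $\gamma$ and $\eta$.

On $v=0$, the identity $(V_1\times V_2)\times(V_1\times V_3)=\det(V_1,V_2,V_3)V_1$ gives
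$$\nu\times\nu_v=\mu^2(f_u\times T)\times(f_u\times T_v)=6\mu^2J\,h(u,0)\,f_u .$$
Since $\psi=\rho'e\,\langle f_u,\nu\times\nu_v\rangle$, formula (1) holds with $P=6\mu^2|f_u|^2$.

(ii) We have $f(0,t)=t^2F_y(0)+O_4$, so $(0,t)$ is admissible with $\ell=0$.

Put $\beta=h_y(0)$. Along any admissible curve we have $u=O_2$ and $v=\sigma t+O_2$, because $c'(0)\in\ker df_0$. Using $h(0)=h_x(0)=0$, we obtain
$$F^{-1}\circ\hat c=\bigl(O_2,\ \ \sigma^2t^2+O_3,\ \ \beta\sigma^5t^5+O_6\bigr),\qquad F^{-1}\circ\hat\gamma=(\rho,0,0).$$
By the chain rule and Lemma 3, the linear map $(dF_0)^{-1}$ sends $\hat\gamma'(0)$, $\hat c''(0)$ and $L\hat c$ to
$$(\rho'(0),0,0),\qquad(*,\,2\sigma^2,\,0),\qquad(*,\,*,\,360\beta\sigma^5).$$
Taking the determinant gives (2). ∎

**Proof of Theorem A.** Consider any $3$-presentation of $f$. By (1), condition (c) says that $h(x,0)=\alpha x^k+O_{k+1}$ with $\alpha\ne0$. Since $k\ge2$, formula (2) then applies, and (b) says that $\beta=h_y(0)\neq0$. Hence
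$$\text{(b) and (c) hold}\iff(*_k)\text{ holds}. \tag{3}$$
In that case $a\ne0$ for exactly those admissible curves that have $\sigma\neq0$. Moreover, (1) and (2) give
$$ab=720\,k!\,P(0)J(0)^2\cdot\rho'(0)^{k+2}\cdot\sigma^7e(0)\cdot\alpha\beta .$$
The convention in (d) is that $\sigma e(0)>0$. Therefore
$$\operatorname{sgn}(ab)=\operatorname{sgn}(\alpha\beta)\qquad\text{if $k$ is even}. \tag{4}$$

*Necessity.* An equivalence with the cuspidal $S^\varepsilon_{k-1}$ singularity is a $3$-presentation with $h=x^k+\varepsilon y$. Proposition 4(i), (3) and (4) give (a)–(d).

*Sufficiency.* Take linear source coordinates with $\partial_2=\eta(0)$. Since $\partial_2f(0)=0$, condition (a) gives
$$0\neq\partial_2\lambda(0)=\det(\partial_1f,\ \partial_2^2f,\ \nu)(0).$$
By Lemma 1, $f=F(u,v^2,v\,p(u,v^2))$. The singular set of this map is $\{v=0,\ p(u,0)=0\}$. By (a) it is a regular curve through $0$, so $p(x,0)\equiv0$. Thus $p=yh$, and $f$ has a $3$-presentation.

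By (3) and Lemma 2, $f\sim(u,v^2,v^3(u^k+\delta v^2))$ with $\delta=\operatorname{sgn}(\alpha\beta)$. If $k$ is even, then $\delta=\varepsilon$ by (4) and (d). If $k$ is odd, the two signs are interchanged by $u\mapsto-u$ together with $(x,y,z)\mapsto(-x,y,-z)$. ∎

**Remark.** The same formulas give the neighbouring criteria of [3] and [1], and a version of that of [2]. Assume (a), so that $f$ has a $3$-presentation. In each row below, the first two columns are equivalent by Proposition 4. The stated change then produces the normal form, whose own $h$ satisfies the condition.

| Condition on $f$ | Condition on $h$ | Change | Normal form |
|---|---|---|---|
| $\psi(0)\ne0$ | $h(0)\ne0$ | $z\mapsto z/h$ | $(u,v^2,v^3)$ |
| $\psi(0)=0\ne\psi'(0)$ | $h(0)=0\ne h_x(0)$ | $x\mapsto h(x,y)$, $u\mapsto h(u,v^2)$ | $(u,v^2,uv^3)$ |
| $\psi\equiv0$ and (b) | $h=yB$, $B(0)\neq0$ | $z\mapsto z/B$ | $(u,v^2,v^5)$ |

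## 4. Proof of Theorem B

**Proposition 5.** *Let $f$ have a $1$-presentation with $h(0)=0$, and let $\xi,\eta$ be any adapted pair. Then $\xi f(0)$ and $\eta\eta f(0)$ are independent, and $d\varphi_0=0$ if and only if $h_x(0)=0$. In that case, writing $h(x,0)=\alpha x^2+O_3$ and $\beta=h_y(0)$, we have*
$$\varphi=C\,(3\beta v^2-\alpha u^2)+O_3 \tag{5}$$
*for a constant $C\neq0$.*

*Proof.* Write $f=F\circ g$, where $g=(u,v^2,z)$ and $z=v\,h(u,v^2)$. Since $\eta g=O_1$, we have $\eta\eta f=dF(\eta\eta g)+O_2$. Hence
$$\varphi=J\det(\xi g,\eta g,\eta\eta g)+O_3 .$$

We have $\xi u(0)\ne0$, and $\eta(0)=e\,\partial_v$ for a constant $e\neq0$. The field $\eta-e\partial_v$ vanishes at $0$, so it maps $O_j$ to $O_j$. Thus, if $z=O_n$ with $n=2$ or $3$,
$$(\xi g,\ \eta g,\ \eta\eta g)=\begin{pmatrix}\xi u&O_1&O_0\\ O_1&2ev+O_2&2e^2+O_1\\ O_{n-1}&ez_v+O_n&e^2z_{vv}+O_{n-1}\end{pmatrix}.$$
The first and third columns are independent at $0$, which is the first assertion.

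Expand the determinant along the first column. Since $z_v=O_{n-1}$ and $z_{vv}=O_{n-2}$, the two lower entries contribute $O_n$. So
$$\varphi=C\,(vz_{vv}-z_v)+O_n,\qquad C=2e^3J(0)\,\xi u(0)\neq0 .$$
In general $z=h_x(0)uv+O_3$, and $n=2$ gives $\varphi=-Ch_x(0)u+O_2$. This is the second assertion. If $h_x(0)=0$, then $z=\alpha u^2v+\beta v^3+O_4$, and $n=3$ gives (5). ∎

**Proof of Theorem B.** At a critical point, the sign of the Hessian determinant does not depend on the coordinates. So whenever (5) holds,
$$\operatorname{sgn}\det\operatorname{Hess}\varphi(0)=-\operatorname{sgn}(\alpha\beta). \tag{6}$$

*Necessity.* Apply Proposition 5 and (6) with $h=x^2\pm y$.

*Sufficiency.* In case 2, the vectors $\xi f(0)$ and $\eta\eta f(0)$ are independent by hypothesis. For case 1, differentiate
$$\eta\varphi=\det(\eta\xi f,\eta f,\eta^2f)+\det(\xi f,\eta f,\eta^3f)$$
and use $\eta f(0)=0$. This gives $\eta\eta\varphi(0)=\det(\xi f,\eta^2f,\eta^3f)(0)$, as in [9]. The left side is non-zero because the Hessian is definite, so the two vectors are again independent.

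In both cases Lemma 1 gives a $1$-presentation with $h(0)=0$. By Proposition 5 and (6), it satisfies $(*_2)$, with $\alpha\beta<0$ in case 1 and $\alpha\beta>0$ in case 2. Lemma 2 completes the proof. ∎

## Appendix: the two classical facts

**(M).** By the implicit function theorem, there is a smooth $s_0(u)$ with $s_0(0)=0$ and $g_s(u,s_0(u))=0$. Taylor's formula gives $g=r(u)+(s-s_0(u))^2E(u,s)$ with $E$ smooth and positive. Put $v=(s-s_0(u))\sqrt E$.

**(W).** The part of $g$ that is odd in $v$ equals $v$ times a smooth even function. So it suffices to write an even $g$ as $G(u,v^2)$. For such $g$, the function $Dg=g_v/(2v)$ is again smooth and even. Put $G(u,y)=g(u,\sqrt y)$ for $y\ge0$. For $y>0$ we have
$$\partial_u^i\partial_y^jG(u,y)=(\partial_u^iD^jg)(u,\sqrt y),$$
and the right side extends continuously to $y=0$. Thus $G$ is smooth on $y\geq0$, and Borel's lemma extends it smoothly to $y<0$.
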